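\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\J{\mathcal{J}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\bfi{\mathbf{i}}

\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\GR}{GR}
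\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\title{The ratio of analytic rank to geometric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tensor of order $d$ over a finite field defines a multilinear variety. Its geometric rank is the codimension of this variety, and its analytic rank measures the density of the rational points. The best known upper bound for the ratio of the second to the first is $d-1$. We lower it to $\frac d2+\frac16\ln(d-1)$ when the characteristic is large in terms of $d$ and of the geometric rank, and we construct tensors over every finite field showing that no constant smaller than $\frac d2$ is possible. The optimal constant in large characteristic is therefore $\frac d2+O(\log d)$. In particular, the analytic rank of an integer tensor modulo $p$ need not converge as $p$ grows, and we determine its largest possible oscillation asymptotically in $d$.
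\end{abstract}

\noindent\textbf{Keywords:} Tensors, Analytic rank, Geometric rank, Rational points, Log canonical threshold.

\noindent\textbf{Mathematics Subject Classification 2020:} 15A69, 11G25, 14G15, 14F18, 14E18.

\bigskip

The analytic rank of W.~T.~Gowers and J.~Wolf \cite{GW} quantifies the equidistribution of a multilinear form $T:V_1\times\dots\times V_d\to\Fq$. It is given by $\AR(T)=-\log_q\bias(T)$, where $\bias(T)$ is the proportion of the $\Fq$-points of $V_1\times\dots\times V_{d-1}$ that lie on the variety
\[Z_T=\{(x_1,\dots,x_{d-1}) \mid T(x_1,\dots,x_{d-1},\cdot)=0\}.\]
S.~Kopparty, G.~Moshkovitz and J.~Zuiddam \cite{KMZ} defined the geometric rank $\GR(T)$ as the codimension of $Z_T$. For a tensor with integer coefficients and its reductions $T_p$ modulo the primes, they proved that
\begin{equation}\label{eq:liminf}
\liminf_{p\to\infty}\AR(T_p)=\GR(T).
\end{equation}

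Comparisons between these two ranks are used to bound the partition rank of a tensor and the strength of a polynomial \cite{CM,BL}. When $q$ is large, the geometric rank can hardly exceed the analytic rank \cite{CM}. The other direction is more delicate, because the Frobenius automorphism may move every component of $Z_T$ of maximal dimension. Q.~Chen and K.~Ye \cite{CY} proved that $\AR(T)\le C\cdot\GR(T)$ for a constant $C$ depending on $d$ and $q$, and G.~Moshkovitz and D.~G.~Zhu \cite{MZ} removed the dependence on $q$. To our knowledge, the best bound is the one of B.~Baily and A.~Lampert \cite{BL}, valid over every finite field:
\begin{equation}\label{eq:BL}
\AR(T)\le(d-1)\GR(T).
\end{equation}
These works leave open the size of the optimal constant. We know of no earlier example excluding the constant $1$, which would turn \eqref{eq:liminf} into a limit.

\smallskip

We determine this constant asymptotically, in large characteristic. Put
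\begin{equation}\label{eq:gamma}
\gamma_2=1,\qquad \gamma_d=\frac{1}{1-\exp(-1/\gamma_{d-1})}\quad(d\ge3).
\end{equation}
Then $\gamma_3=e/(e-1)<1.582$, and $\gamma_d\le\frac d2+\frac16\ln(d-1)$ for every $d$. Our main result (Th.~\ref{UPPER}) is that
\[\AR(T)\le\gamma_d\GR(T)\]
once the characteristic exceeds a bound depending only on $d$ and $\GR(T)$, whatever the dimensions of the spaces $V_j$. In the other direction, no constant smaller than $d/2$ is valid over any finite field (Th.~\ref{LOWER}). For integer tensors of order $d$, the two results give (Cor.~\ref{INT})
\[\frac d2\ \le\ \sup_{T\neq0}\ \frac{\limsup_{p}\AR(T_p)}{\liminf_{p}\AR(T_p)}\ \le\ \frac d2+\frac{\ln(d-1)}6.\]

The examples are twists, monomial by monomial, of the multiplication of truncated polynomials over a cyclic extension. Over the algebraic closure, the twists turn a fractional cover of the support into an integral one. The number $d/2$ is the constant of Lov\'asz's inequality between integral and fractional covers of $d$-partite hypergraphs, which is sharp by \cite{AHK}. It also occurs in H.~Derksen's comparison of the slice rank with the $G$-stable rank \cite{Derksen}.

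For the upper bound, we look for a large geometrically irreducible subvariety of $Z_T$ defined over the ground field. We find it in characteristic zero, one space $V_j$ at a time, as a minimal log canonical centre. The idea of producing geometrically irreducible subvarieties from connectedness theorems goes back to J.~Koll\'ar \cite{Kollar}, and the ideals we use come from the fibre product trick of E.~Viehweg \cite{Viehweg}. The factor $2$ gained over \eqref{eq:BL} comes from using a whole chain of such ideals at once, each with a small exponent.

Two questions are not answered here. We do not find the exact constant for a given $d\ge3$, although our two bounds differ by less than $10\%$. In small characteristic, we only show that it lies between $d/2$ and the value $d-1$ of \eqref{eq:BL}.

\section{Ranks and threshold of a tensor}

We gather here the definitions and the published results on which the proofs rest. Our reference for multiplier ideals is the book of R.~Lazarsfeld \cite{Laz}.

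\subsection{Three ranks}

A \emph{tensor of order} $d\ge2$ over a field $F$ is a multilinear form $T:V_1\times\dots\times V_d\to F$ on finite-dimensional spaces, which we also regard as affine spaces over $F$. We write $I_T$ for the ideal generated by the coefficients of the linear form $T(x_1,\dots,x_{d-1},\cdot)$. Its zero set is $Z_T$, and $\GR(T)=\codim Z_T$. If $d\geq3$ and $x$ is a point of $V_1$ with coordinates in an extension $F'$ of $F$, then $T_x=T(x,\cdot,\dots,\cdot)$ is a tensor of order $d-1$ over $F'$.

A \emph{restriction} of $T$ is a tensor $T\circ(L_1,\dots,L_d)$, where the $L_j$ are linear maps. The geometric rank does not increase under restriction \cite[Sec.~1.5]{KMZ}. Over $\Fq$, orthogonality of characters shows that $\bias(T)$ is the mean of $\psi(T(x_1,\dots,x_d))$, for any non-trivial additive character $\psi$.

\begin{definition}
We denote by $\rho_F(T)$ the smallest codimension of a closed subvariety of $V_1\times\dots\times V_{d-1}$ that is defined over $F$, geometrically irreducible and contained in $Z_T$.
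\end{definition}

The origin is such a subvariety, so $\rho_F(T)$ is well defined. For every extension $F'$ of $F$, we have $\GR(T)\le\rho_{F'}(T)\le\rho_F(T)$.

\begin{lemma}\label{Fibration}
Assume that $F$ has characteristic zero and that $d\ge3$. Let $W\subseteq V_1$ be a geometrically irreducible closed $F$-subvariety, with generic point $\xi$. Then
\[\rho_F(T)\le\codim W+\rho_{F(W)}(T_\xi).\]
\end{lemma}

\begin{proof}
Take a geometrically irreducible $F(W)$-subvariety $S\subseteq Z_{T_\xi}$ of smallest codimension, and let $S'$ be its closure in $W\times V_2\times\dots\times V_{d-1}$. Then $S'\subseteq Z_T$ and $\dim S'=\dim W+\dim S$. The field $F$ is algebraically closed in $F(W)$, which is algebraically closed in $F(W)(S)=F(S')$. Hence $F$ is algebraically closed in $F(S')$, and $S'$ is geometrically irreducible.
\end{proof}

\subsection{Multiplier ideals}

Let $X$ be a smooth variety over a field $F$ of characteristic zero. Consider a formal product $\fa=\prod_i\fa_i^{t_i}$ of non-zero ideal sheaves, with rational exponents $t_i\ge0$. On a log resolution $\mu:X'\to X$ of the $\fa_i$, write $K_{X'/X}=\sum k_EE$. The \emph{multiplier ideal} $\J(\fa)$ consists of the functions $g$ such that
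\begin{equation}\label{eq:mult}
\ord_E(g)+k_E+1>\sum_it_i\ord_E(\fa_i)
\end{equation}
for every prime divisor $E$ of $X'$. It does not depend on $\mu$, and its formation commutes with extensions of $F$.

The product $\fa$ is \emph{klt} if $\J(\fa)=\OO_X$. It is \emph{log canonical} if $k_E+1\ge\sum_it_i\ord_E(\fa_i)$ for every $E$. The zero set of $\J(\fa)$ is the \emph{non-klt locus}. The same definitions apply to effective $\Q$-divisors. The \emph{log canonical threshold} of a non-zero proper ideal $\fa$ is the rational number $\lct(\fa)>0$ such that $\fa^t$ is klt exactly when $t<\lct(\fa)$. It is at most the codimension of the zero set of $\fa$, with equality for the ideal of a linear subspace.

\begin{notation}
For a tensor $T$ over a field of characteristic zero, we set $\lambda(T)=\lct(I_T)$ if $T\neq0$, and $\lambda(0)=0$. This number is invariant under field extension, and $\lambda(T)\le\GR(T)$.
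\end{notation}

\begin{fact}\label{Mult}
Multiplier ideals have the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{Thr} If $\fa$ is klt and $\fa\fb^t$ is not, then $\fa\fb^{t'}$ is log canonical and not klt for some rational $t'$ with $0<t'\le t$. This is immediate from \eqref{eq:mult}.
\item\label{Res} If $Y\subseteq X$ is a smooth subvariety on which no $\fa_i$ vanishes identically, then $\J(\fa|_Y)\subseteq\J(\fa)\cdot\OO_Y$ \cite[Sec.~9.5.A]{Laz}.
\item\label{Prod} If $\fa$ is klt on $X$ and $\fb$ is klt on $Y$, the product of their pull-backs is klt on $X\times Y$ \cite[Prop.~9.5.22]{Laz}.
\item\label{Div} Assume that $X=\PP^n$, that each $\fa_i\otimes\OO(e_i)$ is globally generated and that $\fa$ is log canonical. Then there is a log canonical effective $\Q$-divisor $\Delta$, defined over $F$ and of degree $\sum t_ie_i$, such that $\J(\Delta)=\J(\fa)$. One takes $M>\max t_i$ general members of the $i$-th linear system, each with coefficient $t_i/M$, and applies Bertini's theorem on a log resolution (see \cite[Prop.~9.2.26]{Laz}).
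\item\label{Nadel} Let $\fa$ be a non-zero ideal sheaf on $X=\PP^n\times\A^N$ such that $\fa\otimes\OO(k)$ is globally generated. Then $H^i(X,\J(\fa^s)\otimes\OO(j))=0$ whenever $i>0$ and $j+n+1>ks$. This is Nadel's vanishing theorem relative to $\A^N$ (see \cite[Sec.~9.4]{Laz} and \cite[Th.~1-2-3]{KMM}).
\end{enumerate}
\end{fact}

If $\Delta$ is a log canonical divisor, its \emph{centres} are the images of the prime divisors $E$ over $X$ such that $\ord_E(\Delta)=k_E+1$. Their union is the non-klt locus. We need the following theorem of F.~Ambro and O.~Fujino.

\begin{fact}[{\cite{Ambro}, \cite[Th.~9.1 and Th.~11.1]{Fujino}}]\label{Centres}
Let $\Delta$ be a log canonical effective $\Q$-divisor of degree $\delta$ on $\PP^n_\C$. It has finitely many centres, and the intersection of two centres is a union of centres. The ideal sheaf $\mathcal I_W$ of any centre $W$ satisfies $H^i(\PP^n,\mathcal I_W(j))=0$ whenever $i>0$ and $j+n+1>\delta$.
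\end{fact}

\subsection{Jets}

For a complex affine space $X=\A^N$ and an integer $K\ge1$, let $X_K=(\C[\tau]/(\tau^K))^N$ be its space of jets. Let $C\subseteq X_K$ be irreducible and closed, and let $g\neq0$ be a polynomial on $X$. We denote by $\ord_C(g)$ the smallest order of vanishing of $g(x(\tau))$, over the arcs $x(\tau)\in\C[[\tau]]^N$ whose jet lies in $C$. This minimum is attained by a general such arc. For an ideal $\fa$, the number $\ord_C(\fa)$ is the minimum of $\ord_C$ on $\fa$.

\begin{fact}\label{Jets}
\begin{enumerate}[label=(\alph*)]
\item\label{Mus} For every non-zero proper ideal $\fa$ on $X$, there is $K\ge1$ such that the set of $x\in X_K$ at which $\fa$ vanishes modulo $\tau^K$ has codimension $K\cdot\lct(\fa)$ \cite{Mustata}.
\item\label{ELM} Either $\ord_C$ is identically zero, or $\ord_C=\kappa\ord_E$ for a prime divisor $E$ over $X$ and an integer $\kappa\ge1$ such that $\kappa(k_E+1)\le\codim C$ \cite[Sec.~2]{ELM}.
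\end{enumerate}
\end{fact}

Part \ref{ELM} and Eq.~\eqref{eq:mult} show that every non-zero $g\in\J(\prod\fa_i^{t_i})$ satisfies
\begin{equation}\label{eq:jets}
\ord_C(g)+\codim C\ \ge\ \sum_it_i\ord_C(\fa_i).
\end{equation}

\section{Explicit construction of tensors with a large ratio}

\subsection{Definition of the tensors}

\begin{notation}\label{NotTwist}
We write $u_+=\max(u,0)$. Fix integers $d\ge3$ and $\ell\ge1$, and set $m=\lceil d\ell/2\rceil$. Let $\mathcal S$ be the set of tuples $\bfi=(i_1,\dots,i_d)$ of non-negative integers with sum $m-1$. For $\bfi\in\mathcal S$ and $1\le j\le d+1$, put
\[a_j(\bfi)=\sum_{j'<j}(\ell-i_{j'})_+.\]
\end{notation}

Since $2m\le d\ell+1$, we have
\begin{equation}\label{eq:cover}
0=a_1(\bfi)\le\dots\le a_{d+1}(\bfi)\qquad\text{and}\qquad a_{d+1}(\bfi)\ge d\ell-(m-1)\ge m.
\end{equation}

\begin{definition}\label{DefTwist}
Let $L/F$ be a cyclic extension of degree $m$, and let $\sigma$ be a generator of its Galois group. On the $F$-vector spaces $V_j=L^m$, whose elements are written $x_j=(x_{j,0},\dots,x_{j,m-1})$, we define
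\[T_{L/F}(x_1,\dots,x_d)=\sum_{\bfi\in\mathcal S}\Tr_{L/F}\left(\prod_{j=1}^d\sigma^{-a_j(\bfi)}(x_{j,i_j})\right).\]
\end{definition}

\subsection{Rational points}

The twists by $\sigma$ have no effect on the rational points of the variety.

\begin{lemma}\label{RatPts}
The $F$-points of $Z_{T_{L/F}}$ form a non-empty union of at most $(m+1)^{d-2}$ linear subspaces of codimension $m^2$. In particular, if $F=\Fq$, then
\[m^2-(d-2)\log_q(m+1)\le\AR(T_{L/F})\le m^2.\]
\end{lemma}

\begin{proof}
Let $\val(x_j)$ be the least $i$ such that $x_{j,i}\neq0$, with $\val(0)=m$. Fix $x_1,\dots,x_{d-1}$ and put $v=\sum_{j<d}\val(x_j)$. If $v\ge m$, every term of $T_{L/F}(x_1,\dots,x_{d-1},\cdot)$ vanishes.

If $v\le m-1$, take a vector $x_d$ whose only non-zero entry is $z$, in position $m-1-v$. Only the tuple $\bfi=(\val(x_1),\dots,\val(x_{d-1}),m-1-v)$ contributes, so the value of the tensor is $\Tr_{L/F}(c\,\sigma^{-a_d(\bfi)}(z))$ for some $c\neq0$ independent of $z$. The trace form is non-degenerate, so this value is non-zero for some $z$.

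The set of $F$-points is thus defined by $v\ge m$. It is the union of the subspaces $\{\val(x_j)\ge v_j\text{ for all }j<d\}$, over the tuples of non-negative integers with $v_1+\dots+v_{d-1}=m$. Each of them has codimension $m[L:F]=m^2$.
\end{proof}

\subsection{Geometric rank}

Over the algebraic closure, the twists create components of much smaller codimension.

\begin{lemma}\label{GeomRk}
We have $\GR(T_{L/F})\le d\ell(\ell+1)/2$.
\end{lemma}

\begin{proof}
After extension of scalars to $L$, the linear forms $x_{j,i}^{(h)}=\sigma^h(x_{j,i})$, for $0\le i<m$ and $h\in\Z/m\Z$, are coordinates on $V_j$. In these coordinates,
\[T_{L/F}=\sum_{\bfi\in\mathcal S}\ \sum_{h=0}^{m-1}\ \prod_{j=1}^dx_{j,i_j}^{(h-a_j(\bfi))}.\]
Call \emph{marked} the coordinates $x_{j,i}^{(h)}$ with $0\le h<\ell-i$. There are $d\ell(\ell+1)/2$ of them. Given $\bfi$ and $0\le h<m$, Eq.~\eqref{eq:cover} provides an index $j$ such that $a_j(\bfi)\le h<a_{j+1}(\bfi)$, that is to say $0\le h-a_j(\bfi)<\ell-i_j$. Hence every monomial contains a marked coordinate.

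On $V_1\times\dots\times V_{d-1}$, impose the vanishing of the marked coordinates of $V_1,\dots,V_{d-1}$, and of the coefficient in $T_{L/F}$ of each marked coordinate of $V_d$. These $d\ell(\ell+1)/2$ equations have the origin as a solution, and all their solutions lie in $Z_{T_{L/F}}$. Krull's height theorem gives the result.
\end{proof}

\begin{theorem}\label{LOWER}
Let $d\ge3$ and $c<d/2$.
\begin{enumerate}
\item Over every finite field, there is a tensor $T$ of order $d$ such that $\AR(T)>c\cdot\GR(T)$.
\item There is an integer tensor $T$ of order $d$ such that $\limsup_p\AR(T_p)>c\cdot\GR(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $m\ge d\ell/2$, we have
\[\frac{m^2}{d\ell(\ell+1)/2}\ge\frac d2\cdot\frac{\ell}{\ell+1}.\]
For the first assertion, take $L=\F_{q^m}$ in Lem.~\ref{RatPts} and Lem.~\ref{GeomRk}, and let $\ell$ grow.

For the second one, take $\ell$ large and a cyclic number field $L$ of degree $m$, for instance inside a cyclotomic field. Let $T$ be the restriction of $T_{L/\Q}$ to the lattices $\OO_L^m$, which is an integer tensor. Infinitely many primes $p$ are inert in $L$. For these, $\OO_L/p\OO_L=\F_{p^m}$ and $\sigma$ induces a generator of the Galois group of this field over $\F_p$. So $T_p$ is a tensor of Def.~\ref{DefTwist}, and $\AR(T_p)$ tends to $m^2$ along the inert primes.
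\end{proof}

\section{Log canonical centres of cones}

The next proposition is our source of geometrically irreducible subvarieties. For a single ideal over an algebraically closed field, the bound on the codimension of the non-klt locus is due to T.~de~Fernex, L.~Ein and M.~Musta\c{t}\u{a} \cite[Th.~3.4]{dFEM}.

\begin{proposition}\label{Cone}
Let $F$ be a subfield of $\C$. Let $\fb_1,\fb_2,\dots$ be finitely many non-zero ideals of $F[x_1,\dots,x_n]$, where $\fb_i$ is generated by forms of degree at most $e_i$. Assume that $\fb=\prod\fb_i^{t_i}$ is log canonical and not klt on $\A^n$. Then its non-klt locus contains a geometrically irreducible closed $F$-subvariety of codimension at most $\delta=\sum t_ie_i$.
\end{proposition}

\begin{proof}
Embed $\A^n$ in $\PP^n$ by adding a coordinate $x_0$. The generators of $\fb_i$ define an ideal sheaf on $\PP^n$ whose twist by $\OO(e_i)$ is globally generated. Away from the origin, these sheaves are pulled back from $\PP^{n-1}$ by the projection from the origin. This projection is smooth, and it is already surjective on $\A^n\setminus\{0\}$. Hence $\fb$ is log canonical on the whole of $\PP^n$.

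Let $\Delta$ be the divisor given by Fact~\ref{Mult}\ref{Div}. It has degree $\delta$, and $\delta>0$ because $\Delta$ is not klt. The non-klt locus in $\A^n$ is a non-empty closed cone, so some centre of $\Delta$ contains the origin. By Fact~\ref{Centres}, there is a smallest centre $W$ through the origin. The centres are defined over $\overline F$, and the Galois group of $F$ permutes them and fixes the origin. Therefore $W$ is defined over $F$, and it is geometrically irreducible.

It remains to bound its dimension. Let $j$ be an integer with $1\le j<n+1-\delta$. The higher cohomology of $\mathcal I_W(-j)$ vanishes by Fact~\ref{Centres}, and this sheaf has no non-zero global section. As $1\le j\le n$, the sheaf $\OO_{\PP^n}(-j)$ has no cohomology either. So $\chi(\OO_W(-j))=0$. The Hilbert polynomial of $W$, which is non-zero of degree $\dim W$, has thus at least $n-\delta$ roots. This gives $\dim W\ge n-\delta$, and $W\cap\A^n$ is the required subvariety.
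\end{proof}

\section{Upper bound in characteristic zero}

We bound $\rho_F(T)$ in terms of $\lambda(T)$. This is stronger than a bound in terms of $\GR(T)$, and the induction on the order needs it.

\begin{theorem}\label{LCT}
Let $T$ be a tensor of order $d\ge2$ over a field $F$ of characteristic zero. Then
\[\rho_F(T)\le\gamma_d\,\lambda(T)\le\gamma_d\GR(T),\]
and the first inequality is strict if $d\ge3$ and $T\neq0$.
\end{theorem}

The proof rests on two lemmas. Lem.~\ref{Equations} gives equations of low degree on $V_1$ whose common zeroes $x$ have a small threshold $\lambda(T_x)$. Lem.~\ref{Order} shows that all these equations vanish to a high order along one and the same family of arcs.

The tensor $T$ is defined over a finitely generated subfield $F_0$, and $\rho_F(T)\le\rho_{F_0}(T)$. \textbf{In the rest of this section, $F$ is a finitely generated subfield of $\C$, the order $d$ is at least $3$ and $T\neq0$.}

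\begin{notation}\label{NotIdeal}
Put $X=V_1$, $n=\dim X$ and $Y=V_2\times\dots\times V_{d-1}$. For an integer $k\ge1$, consider on $X\times Y^k$ the ideal
\[\fa_k=I_T(x,y_1)\cdots I_T(x,y_k),\]
the product of the pull-backs of $I_T$ by the $k$ projections to $X\times Y$. For a rational number $s>0$, we set
\[\fb(k,s)=\J(\fa_k^s)\cap F[X].\]
\end{notation}

\begin{lemma}\label{Equations}
The ideal $\fb(k,s)$ is generated by forms of degree at most $ks$. If it vanishes at a point $x_0\in X(\C)$, then $\lambda(T_{x_0})\le s$.
\end{lemma}

\begin{proof}
The generators of $\fa_k$ have degree $k$ in $x$. They define an ideal sheaf on $\PP^n\times Y^k$ whose twist by $\OO(k)$ is globally generated. Let $\J$ be the multiplier ideal of its $s$-th power, and put $D=\lfloor ks\rfloor$. For $1\le i\le n$ we have $(D-i)+n+1>ks$, so $H^i(\J(D-i))=0$ by Fact~\ref{Mult}\ref{Nadel}. Thus $\J$ is $D$-regular relative to the affine base $Y^k$, and $\J(D)$ is globally generated \cite[Ex.~1.8.24]{Laz}. Consequently $\J(\fa_k^s)$ is generated by polynomials of degree at most $D$ in $x$.

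The ideal $\fa_k$ is invariant under the scalings of $x$ and under those of $y=(y_1,\dots,y_k)$. The same holds for $\J(\fa_k^s)$, which is therefore homogeneous in $x$ and in $y$ separately. It follows that
\begin{equation}\label{eq:degzero}
\fb(k,s)=\{g(x,0)\mid g\in\J(\fa_k^s)\},
\end{equation}
and that this ideal is generated by forms of degree at most $D$.

Now assume that $\lambda(T_{x_0})>s$. Then $I_{T_{x_0}}^s$ is klt on $Y$. By Fact~\ref{Mult}\ref{Prod}, the restriction of $\fa_k^s$ to $\{x_0\}\times Y^k$ is klt. By Fact~\ref{Mult}\ref{Res}, some element of $\J(\fa_k^s)$ does not vanish at $(x_0,0)$. By Eq.~\eqref{eq:degzero}, the ideal $\fb(k,s)$ does not vanish at $x_0$.
\end{proof}

\begin{lemma}\label{Order}
There exist an integer $K\ge1$, real numbers $a,r\ge0$ with $a+r=\lambda(T)$, and an irreducible closed subset $B\subseteq X_K$ of codimension $aK$, with the following property. For all $k$ and $s$, every non-zero $g\in\fb(k,s)$ satisfies
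\[\frac1K\ord_B(g)\ge k(s-r)-a.\]
\end{lemma}

\begin{proof}
By Fact~\ref{Jets}\ref{Mus}, there are an integer $K$ and an irreducible closed subset $C\subseteq X_K\times Y_K$ of codimension $K\lambda(T)$ on which $I_T$ vanishes modulo $\tau^K$. Let $B$ be the closure of the projection of $C$ to $X_K$. Write its codimension as $aK$, and put $r=\lambda(T)-a$. Over a dense open subset of $B$, the fibres of $C$ have codimension $rK$ in $Y_K$. In particular $r\ge0$.

Consider the fibre product of $k$ copies of $C$ over $B$, inside $X_K\times Y_K^k$. Its generic fibre has codimension $krK$ in $Y_K^k$. Hence it has an irreducible component $C_k$ that dominates $B$ and has codimension $(a+kr)K$.

Each of the $k$ factors of $\fa_k$ vanishes modulo $\tau^K$ on $C_k$, so $\ord_{C_k}(\fa_k)\ge kK$. As $g$ depends only on $x$ and $C_k$ dominates $B$, we have $\ord_{C_k}(g)=\ord_B(g)$. Eq.~\eqref{eq:jets}, applied to $C_k$ and to $g\in\J(\fa_k^s)$, gives
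\[\ord_B(g)+(a+kr)K\ge skK.\qedhere\]
\end{proof}

We can now assemble these lemmas with Prop.~\ref{Cone}.

\begin{proof}[Proof of Th.~\ref{LCT}]
We argue by induction on $d$, for all fields of characteristic zero at once. For $d=2$, both $\rho_F(T)$ and $\lambda(T)$ are equal to the rank of the matrix $T$. Let $d\ge3$ and $T\neq0$, and write $\gamma=\gamma_{d-1}$ and $\rho=\rho_F(T)\ge1$. Take $K$, $a$, $r$ and $B$ as in Lem.~\ref{Order}.

Fix an integer $k\ge1$ and rational numbers $0<\beta<1/\gamma$ and $0<\eta<1$. For $i\in\{1,\dots,\rho\}$, put
\[\fb_i=\fb(k,\beta i)\qquad\text{and}\qquad t_i=\frac{\eta}{k\beta i}.\]

\smallskip
\noindent\textbf{Step 1:} \emph{If $\fb_i$ vanishes on a geometrically irreducible closed $F$-subvariety $W\subseteq X$, then $\codim W>\rho-i$.}

Let $\xi$ be the generic point of $W$. An $F$-embedding of $F(W)$ in $\C$ makes $\xi$ a complex point at which $\fb_i$ vanishes. So $\lambda(T_\xi)\le\beta i$ by Lem.~\ref{Equations}. The induction hypothesis over the field $F(W)$ gives $\rho_{F(W)}(T_\xi)\le\gamma\beta i<i$. By Lem.~\ref{Fibration}, we get $\rho<\codim W+i$.

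In particular, taking $W=X$ shows that no $\fb_i$ is the zero ideal.

\smallskip
\noindent\textbf{Step 2:} \emph{The product $\fb_1^{t_1}\cdots\fb_\rho^{t_\rho}$ is klt on $X$.}

We prove by descending induction on $i$ that $\fc_i=\fb_i^{t_i}\cdots\fb_\rho^{t_\rho}$ is klt, starting from the empty product $\fc_{\rho+1}$. Suppose that $\fc_{i+1}$ is klt and that $\fc_i$ is not. By Fact~\ref{Mult}\ref{Thr}, the product $\fb_i^{t'}\fc_{i+1}$ is log canonical and not klt for some $t'\le t_i$. It coincides with $\fc_{i+1}$ outside the zero set of $\fb_i$, so its non-klt locus is contained in this zero set.

By Lem.~\ref{Equations} and Prop.~\ref{Cone}, this locus contains a geometrically irreducible closed $F$-subvariety $W$ with
\[\codim W\le\sum_{j=i}^{\rho}t_j\cdot k\beta j=\eta(\rho-i+1)<\rho-i+1.\]
The codimension being an integer, this contradicts Step~1.

\smallskip
\noindent\textbf{Step 3:} \emph{Conclusion.}

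By Step~2, we may apply Eq.~\eqref{eq:jets} to the set $B$ and the constant function $1$. Together with Lem.~\ref{Order} and the inequality $\ord_B(\fb_i)\ge0$, this gives
\[a\ \ge\ \sum_{i=1}^\rho t_i\,\frac{\ord_B(\fb_i)}{K}\ \ge\ \eta\sum_{i=1}^\rho\left(1-\frac r{\beta i}-\frac a{k\beta i}\right)_+.\]
The numbers $a$ and $r$ do not depend on $k$, $\beta$ or $\eta$. Letting $k\to\infty$, $\beta\to1/\gamma$ and $\eta\to1$, we obtain
\begin{equation}\label{eq:sum}
\lambda(T)=r+a\ \ge\ r+\sum_{i=1}^\rho\left(1-\frac{\gamma r}{i}\right)_+.
\end{equation}
The function $u\mapsto(1-\gamma r/u)_+$ is non-decreasing for $u>0$. With $u_0=\rho\exp(-1/\gamma)$, we thus have
\[\sum_{i=1}^\rho\left(1-\frac{\gamma r}i\right)_+\ge\int_0^\rho\left(1-\frac{\gamma r}u\right)_+du\ \ge\int_{u_0}^\rho\left(1-\frac{\gamma r}u\right)du=\frac{\rho}{\gamma_d}-r.\]
The first inequality is strict if $0<\gamma r<\rho$, and the second one is strict if $r=0$ or $\gamma r\ge\rho$. Hence $\lambda(T)>\rho/\gamma_d$.
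\end{proof}

\begin{remark}
As $\GR(T)\le\rho_F(T)$, Th.~\ref{LCT} contains the inequality $\lct(I_T)\ge\GR(T)/\gamma_d$. The general bound for ideals generated by forms of degree $d-1$ \cite[Th.~3.4]{dFEM} only gives $\GR(T)/(d-1)$.
\end{remark}

It remains to estimate the numbers $\gamma_d$.

\begin{lemma}\label{Growth}
For every $d\ge2$, we have $\frac d2\le\gamma_d\le\frac d2+\frac16\ln(d-1)$.
\end{lemma}

\begin{proof}
For $u>0$, we have $1/(1-\exp(-u))=\frac12+\frac12\coth\frac u2$. The inequalities $\frac1v\le\coth v\le\frac1v+\frac v3$ then give
\[\gamma_{d-1}+\frac12\le\gamma_d\le\gamma_{d-1}+\frac12+\frac1{12\gamma_{d-1}}.\]
The left one yields $\gamma_d\ge d/2$. Inserting this in the right one, we get $\gamma_d\le\frac d2+\frac16\sum_{j=2}^{d-1}\frac1j$, and the sum is at most $\ln(d-1)$.
\end{proof}

\section{Upper bound over finite fields}

\begin{theorem}\label{UPPER}
For all $d\ge3$ and $g\ge1$, there is a number $p_0(d,g)$ with the following property. Every tensor $T$ of order $d$ and geometric rank $g$ over a finite field of characteristic at least $p_0(d,g)$ satisfies
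\[\AR(T)\le\gamma_d\GR(T)\le\left(\frac d2+\frac{\ln(d-1)}6\right)\GR(T).\]
\end{theorem}

Lem.~\ref{Transfer} treats spaces of bounded dimension, and Lem.~\ref{Restrict} reduces the general case to this one.

\begin{lemma}\label{Transfer}
Fix $d\ge3$ and $N\ge1$. If the characteristic of $\Fq$ is large enough, then for every non-zero tensor $T$ on $(\Fq^N)^d$ there is an integer $\rho<\gamma_d\GR(T)$ such that $\bias(T)\ge\frac12q^{-\rho}$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples $T_i$ over finite fields $\F_{q_i}$ whose characteristics tend to infinity. A non-principal ultraproduct $F$ of these fields has characteristic zero, and the $T_i$ define a non-zero tensor $T$ on $(F^N)^d$. Let $g$ be its geometric rank. By Th.~\ref{LCT}, finitely many polynomials $h_1,h_2,\dots$ over $F$ define a geometrically irreducible subvariety of $Z_T$ of codimension $\rho<\gamma_dg$.

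Fix the number and the degrees of these polynomials. The conditions that the tensor has geometric rank $g$, and that the polynomials define a geometrically irreducible set of codimension $\rho$ contained in its variety, are constructible over $\Z$ in the coefficients \cite[\S9]{EGA}. By \L{}o\'s's theorem, for infinitely many $i$ we have $\GR(T_i)=g$, and $Z_{T_i}$ contains a geometrically irreducible $\F_{q_i}$-subvariety $W_i$ of codimension $\rho$, defined by a bounded number of equations of bounded degree.

The Lang--Weil estimate \cite{LW} gives $\#W_i(\F_{q_i})=(1+O(q_i^{-1/2}))\,q_i^{\dim W_i}$, uniformly in $i$. So $\bias(T_i)\ge\frac12q_i^{-\rho}$ for some $i$, a contradiction.
\end{proof}

\begin{lemma}\label{Restrict}
Every tensor $T$ of order $d$ over $\Fq$ has a restriction $T'$ to $(\Fq^N)^d$ such that $\bias(T')\le\bias(T)+dq^{-N}$.
\end{lemma}

\begin{proof}
Choose the linear maps $L_j:\Fq^N\to V_j$ uniformly and independently. If $u_1,\dots,u_d$ are non-zero, the vectors $L_ju_j$ are uniform and independent, so the expectation of $\psi(T(L_1u_1,\dots,L_du_d))$ is $\bias(T)$. For the other tuples this expectation is $1$, and their proportion is at most $dq^{-N}$. The expected bias of $T\circ(L_1,\dots,L_d)$ is therefore at most $\bias(T)+dq^{-N}$.
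\end{proof}

\begin{proof}[Proof of Th.~\ref{UPPER}]
Put $N=\lceil\gamma_dg\rceil$ and take $T'$ as in Lem.~\ref{Restrict}. We have $\GR(T')\le g$, and an integer smaller than $\gamma_dg$ is at most $N-1$. If the characteristic is large in terms of $d$ and $N$, Lem.~\ref{Transfer} thus gives $\bias(T')\ge\frac12q^{-(N-1)}$. This also holds if $T'=0$. For $q\ge4d$, we deduce that
\[\bias(T)\ge\left(\frac12-\frac dq\right)q^{-(N-1)}\ge\frac14q^{-(N-1)}.\]
Hence $\AR(T)\le N-1+\log_q4$. Since $N-1<\gamma_dg$, this is at most $\gamma_dg$ when $q$ is large in terms of $d$ and $g$. The last inequality of the statement is Lem.~\ref{Growth}.
\end{proof}

\begin{corollary}\label{INT}
For every $d\ge3$, the supremum over the non-zero integer tensors of order $d$ satisfies
\[\frac d2\ \le\ \sup_T\ \frac{\limsup_p\AR(T_p)}{\GR(T)}\ \le\ \gamma_d\ \le\ \frac d2+\frac{\ln(d-1)}6.\]
\end{corollary}

\begin{proof}
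The lower bound is Th.~\ref{LOWER}. The dimension of the fibres of $Z_T$ over $\operatorname{Spec}\Z$ is constructible, so $\GR(T_p)=\GR(T)$ for all but finitely many $p$. The upper bound then follows from Th.~\ref{UPPER}.
\end{proof}

\section{Examples}

\subsection{A small example}

Let us write out Def.~\ref{DefTwist} for $d=3$, $\ell=1$ and $L=\Q(\sqrt{-1})$. Then $m=2$, the arguments $x,y,z$ are pairs of Gaussian integers, and we get the $4\times4\times4$ integer tensor
\[T(x,y,z)=\Tr\left(x_1y_0\bar z_0+x_0\bar y_1\bar z_0+x_0\bar y_0z_1\right).\]
Over $\C$, a variable and its conjugate become independent coordinates, and $Z_T$ is defined by
\[x_0\bar y_0=\bar x_0y_0=x_1y_0+x_0\bar y_1=\bar x_1\bar y_0+\bar x_0y_1=0.\]
The first two equations define four linear spaces of codimension $2$, none of which lies in $Z_T$. On the other hand, $Z_T$ contains the quadric $x_0=y_0=\bar x_1\bar y_0+\bar x_0y_1=0$ and its conjugate. So $\GR(T)=3$.

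If $p\equiv1\pmod4$, these quadrics are defined over $\F_p$, and $\AR(T_p)$ tends to $3$ along such primes. If $p\equiv3\pmod4$, the Frobenius automorphism exchanges them. By the proof of Lem.~\ref{RatPts}, the rational points are then those of the three spaces $x=0$, $y=0$ and $x_0=y_0=0$. There are $3p^4-2p^2$ of them, and $\AR(T_p)$ tends to $4$ along such primes. The limit inferior in \eqref{eq:liminf} is therefore not a limit.

No tensor of order $3$ and smaller geometric rank behaves in this way. Indeed, for $\gamma=1$, the right-hand side of Eq.~\eqref{eq:sum} exceeds $1$ if $\rho\ge2$, and it exceeds $2$ if $\rho\ge3$. So $\GR(T)\le2$ forces $\rho_\Q(T)=\GR(T)$, and the Lang--Weil estimate then shows that $\AR(T_p)$ converges.

\subsection{Towards the exact constant}

The following table compares the bounds on the optimal constant in large characteristic. The values of $\gamma_d$ are rounded up.

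\begin{center}
\begin{tabular}{l|ccccc}
Order $d$ & 3 & 4 & 5 & 6 & 10\\ \hline
Lower bound $d/2$ (Th.~\ref{LOWER}) & 1.5 & 2 & 2.5 & 3 & 5\\
Upper bound $\gamma_d$ (Th.~\ref{UPPER}) & 1.582 & 2.135 & 2.674 & 3.205 & 5.290\\
Previous upper bound \cite{BL} & 2 & 3 & 4 & 5 & 9
\end{tabular}
\end{center}

We do not know whether the logarithmic term can be removed. The hypothesis on the characteristic comes from the vanishing theorems of Facts~\ref{Mult} and~\ref{Centres}, and our proof gives no explicit value of $p_0(d,g)$. Over a fixed finite field, Th.~\ref{LOWER} shows that \eqref{eq:BL} is optimal up to a factor smaller than $2$. Whether Th.~\ref{UPPER} holds there remains open.

\end{document}
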